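# Domains of discontinuity for complex hyperbolic groups and other groups of pure type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the domains of proper discontinuity, in every flag manifold, for a class of discrete groups containing all non-elementary discrete subgroups of rank one Lie groups. The answer depends only on the limit set and the Zariski closure. As an application, a non-elementary discrete subgroup of $PU(n,1)$ that preserves no totally real subspace has a largest domain in every flag manifold of $\mathbb C^{n+1}$. On $\mathbb{CP}^n$ we determine exactly which non-elementary groups have a largest domain. This extends and corrects a theorem of Cano, Liu and López.

## 1. Introduction

Let a discrete group $\Gamma$ act on a compact manifold. A *domain* is an invariant open set, possibly empty or disconnected, on which $\Gamma$ acts properly discontinuously. It is *maximal* if no other domain contains it, and *largest* if it contains all domains.

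### Previous results

Let $V=\mathbb C^{n,1}$ with $n\ge2$, and let $\Gamma<PU(n,1)$ be discrete and non-elementary. Regard its limit set $\Lambda\subset\partial\mathbf H^n_{\mathbb C}$ as a set of null lines, and put
$$\Theta=\bigcup_{p\in\Lambda}\mathbb P(p^\perp).$$
Cano and Seade [CS] proved that $\mathbb{CP}^n\setminus\Theta$ is the equicontinuity region. The main theorem of Cano, Liu and López [CLL], extending Navarrete's case $n=2$ [N], states that $\Theta$ is the Kulkarni limit set and that its complement is the largest domain.

For general flag manifolds, the best previous results are the following.

- Kapovich, Leeb and Porti [KLP] construct domains from fat ideals of the Bruhat order. Stecker [S] proves that for Borel Anosov groups every maximal domain arises in this way. He also shows that this can fail for other Anosov groups.
- Cano, López-Flores, Seade and Shaw [CLSS1, CLSS2] compute the dynamics of any single divergent sequence, including its bounded Levi part. They obtain a sufficient condition for a largest domain, which for singular groups assumes a "recurrence seed". They give necessary and sufficient conditions for compact twists of Kleinian groups on Grassmannians and Lagrangian Grassmannians. They also treat symmetric powers and cusped Hitchin groups, and exhibit strongly irreducible groups with no largest domain.

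We determine which Levi parts occur in a given group. This leads to Theorems A–D and Corollary E below, which to my knowledge are new.

We first note that the last assertion of [CLL] needs a correction.

**Example 1.** Let a Fuchsian group act by conjugation on $\mathfrak{sl}_2(\mathbb C)$, preserving the Hermitian form $\operatorname{tr}(A\bar B)$ of signature $(2,1)$. Adding a trivial positive line embeds the group in $PU(3,1)$, and $\mathfrak{sl}_2(\mathbb C)$ becomes an affine chart of $\mathbb{CP}^3$.

Let $\Omega$ be the set of $A$ having an eigenvalue of positive real part whose eigenline lies in the upper half-plane of $\mathbb{CP}^1$. This open set maps continuously and equivariantly to the upper half-plane, so it is a domain. A limit point $p$ is spanned by a real nilpotent matrix $N$, and $A\perp p$ means that $\ker N$ is an eigenline of $A$. Since the second eigenline is unconstrained, $\Omega$ meets every $\mathbb P(p^\perp)$.

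### Results for complex hyperbolic groups

Let $Y$ be the smallest complete totally geodesic submanifold of $\mathbf H^n_{\mathbb C}$ with $\Lambda\subset\partial Y$. It is either a complex subspace $\mathbf H^k_{\mathbb C}$ with $k\ge1$, or a totally real subspace $\mathbf H^k_{\mathbb R}$ with $k\ge2$ [CG].

**Theorem A.** *Let $X$ be the manifold of flags $0\ne F_1\subsetneq\dots\subsetneq F_s\ne V$ of any prescribed dimensions. Suppose that $Y$ is complex, or that $Y=\mathbf H^k_{\mathbb R}$ with $k\ge 2\dim F_s+2$. Then $\Gamma$ has a largest domain in $X$, namely*
$$\Omega_X=\{F:\ \text{for every }p\in\Lambda\text{ there is }i\text{ with }p\not\subset F_i\text{ and }F_i\not\subset p^\perp\}.$$

If $Y=\mathbf H^k_{\mathbb R}$, there is an invariant orthogonal splitting $V=(V_0\otimes\mathbb C)\oplus W$ with $V_0=\mathbb R^{k,1}$. The stabiliser of $Y$ in $PU(n,1)$ is $O^+(k,1)\times U(W)$, where $O^+(k,1)$ preserves the future cone. Let $C\subset\{\pm1\}\times U(W)$ be the closure of the image of $\Gamma$ under $(g,u)\mapsto(\det g,u)$.

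**Theorem B.** *Let $\Gamma<PU(n,1)$ be discrete and non-elementary.*

1. *The Kulkarni limit set is $\Theta$, and $\mathbb{CP}^n\setminus\Theta$ is the intersection of all maximal domains.*
2. *The set $\mathbb{CP}^n\setminus\Theta$ is the largest domain, except in the following two cases, in which there is no largest domain.*
   - **(E2)** *$Y=\mathbf H^2_{\mathbb R}$, and for some $\omega\in W$ no $(\varepsilon,u)\in C$ satisfies $u\omega=-\varepsilon\omega$.*
   - **(E3)** *$Y=\mathbf H^3_{\mathbb R}$, $\Lambda\neq\partial Y$, and for some $\omega\in W$, possibly zero, no $(-1,u)\in C$ satisfies $u\omega=\pm\omega$.*

For instance, (E2) holds for all non-elementary discrete subgroups of $SO_0(2,1)$ when $n\ge3$. Condition (E3) holds for all those of $SO_0(3,1)$ with $\Lambda\ne S^2$.

### The general results

Let $G$ be the group of real points of a connected semisimple real algebraic group, and let $\mu$ be its Cartan projection. Complex groups are regarded as real groups, and "Zariski" always refers to the real Zariski topology.

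Call an infinite discrete subgroup $\Gamma<G$ *pure* if, for each simple restricted root $\alpha$, the function $\alpha\circ\mu$ is either bounded or proper on $\Gamma$. The set $\theta$ of roots of the second kind is nonempty and invariant under opposition. Put $\mathcal F=G/P_\theta$. The limit set $\Lambda\subset\mathcal F$ consists of the limits of $k_mP_\theta$, for distinct $\gamma_m\in\Gamma$ with Cartan decompositions $k_me^{\mu(\gamma_m)}k_m'$.

Call $\Gamma$ *admissible* if it is pure and, for all $p,q\in\Lambda$, some point of $\Gamma p$ is opposite to $q$. Examples are:

- non-elementary discrete subgroups of any simple subgroup of $G$ of real rank one, and their twists by commuting compact groups (here $\mu(\Gamma)$ stays near a ray and distinct limit points are opposite);
- non-elementary Borel Anosov groups;
- Zariski dense groups on which every $\alpha\circ\mu$ is proper.

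Let $\Gamma$ be admissible, with Zariski closure $H$. Fix any opposite pair $o^+,o^-\in\Lambda$. Write their stabilisers as $P^\pm=LU^\pm$, where $L=P^+\cap P^-$ and $U^\pm$ are the unipotent radicals. Let $Z$ be the centre of $L$, and put
$$H_\pm=\{g\in H: go^\pm\in\Lambda\}.$$
Let $X=G/Q$ be any flag manifold, and let $X^Z$ be the fixed set of $Z$.

**Theorem C.** *For a $\Gamma$-invariant open set $\Omega\subset X$, the following are equivalent.*

1. *$\Omega$ is a domain.*
2. *For every compact $K\subset\Omega$ there is at least one $\gamma\in\Gamma$ with $\gamma K\cap K=\emptyset$.*
3. *For every $\xi\in X^Z$, at least one of the orbits $U^+\xi$, $U^-\xi$ is disjoint from $\Omega$.*

*In particular, if one infinite subgroup of $\Gamma$ acts properly discontinuously on $\Omega$, then so does $\Gamma$.*

Write $x\sim y$ if there are distinct $\gamma_m\in\Gamma$ and points $x_m\to x$ with $\gamma_mx_m\to y$. Put $\mathcal R=\{x:x\sim x\}$.

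We will see that $\Lambda\subset Ho^+$. An *$H$-thickening* is an $H$-equivariant family $(I_p)_{p\in Ho^+}$ of closed subsets of $X$, with $I_p$ invariant under the unipotent radical $U_p$ of the stabiliser of $p$ in $G$. Call it *fat* if $X^Z\subset I_{o^+}\cup I_{o^-}$. Put $\Omega_I=X\setminus\bigcup_{p\in\Lambda}I_p$.

**Theorem D.**

1. *$x\sim y$ if and only if $x\in H_-U^-\xi$ and $y\in H_+\overline{U^+\xi}$ for some $\xi\in X^Z$.*
2. *The domains in $X$ are exactly the invariant open subsets of the open sets $\Omega_I$, where $I$ ranges over fat $H$-thickenings.*
3. *We have $\mathcal R=\bigcup_{\xi\in X^Z}\big(H_-U^-\xi\cap H_+\overline{U^+\xi}\big)$. A largest domain exists if and only if, for every $\xi\in X^Z$, this set contains $U^+\xi$ or $U^-\xi$. The largest domain is then $X\setminus\mathcal R$.*

When $P^\pm$ are minimal parabolics, the $U^\pm$-orbits are Bruhat cells, and part 2 recovers Stecker's theorem. Part 3 is an exact criterion, with no seed hypothesis, for all admissible groups and all flag manifolds.

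Passing to subgroups also gives results for groups that need not be pure. For $a>b\ge1$, an element of $U(a,b)$ has singular values $e^{\pm t_1},\dots,e^{\pm t_b},1,\dots,1$, with $t_1\ge\dots\ge t_b\ge0$.

**Corollary E.** *Let $\Gamma$ be a Zariski dense subgroup of $PU(a,b)$ on which $t_b$ is proper. Let $\Lambda_b$ be its limit set in the space of isotropic $b$-planes. Then the complement of $\bigcup_{N\in\Lambda_b}\mathbb P(N^\perp)$ is the largest domain in $\mathbb{CP}^{a+b-1}$.*

**Sources of ideas.** The use of a compact semigroup of limiting maps comes from the control group of [CLL]. That Zariski density forces full compact holonomy is a principle found in Guivarc'h–Raugi [GR] and Winter [W]; we prove the version we need. Lemma 3 is a form of the destination formula of [CLSS1]; see also [Br, S]. Thickenings are modelled on [KLP].

## 2. Limit pairs

The relation $\sim$ is closed, symmetric and $\Gamma\times\Gamma$-invariant. An invariant open set is a domain exactly when it contains no related pair. If $x\notin\mathcal R$, then $\Gamma O$ is a domain for a small open neighbourhood $O$ of $x$. Thus $X\setminus\mathcal R$ is the union of all domains, and
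$$\text{a largest domain exists}\iff X\setminus\mathcal R\text{ is a domain}.\tag{1}$$
By Zorn's lemma, every domain lies in a maximal one.

We use four standard facts.

- Orbits of real algebraic actions are locally closed.
- Compact linear groups are Zariski closed.
- The big cell $\mathcal O=U^-LU^+=\{g:go^+\text{ is opposite to }o^-\}$ is Zariski open and dense. The three factors are regular functions on it. We write $\lambda:\mathcal O\to L$ for the middle factor.
- The Bruhat decomposition gives $X=U^-X^Z=U^+X^Z$.

Call a sequence $z_m\in Z$ *expanding* if $\operatorname{Ad}(z_m)\to0$ on $\operatorname{Lie}U^-$ and $\operatorname{Ad}(z_m^{-1})\to0$ on $\operatorname{Lie}U^+$. Say that $(g,h)\in G\times G$ is a *limit pair* of $(\gamma_m)$ if
$$\gamma_m=g_mz_mh_m^{-1},\qquad g_m\to g,\quad h_m\to h,\quad (z_m)\text{ expanding}.$$
Such a sequence leaves every compact set. Let $\mathcal T$ be the set of limit pairs of sequences in $\Gamma$. Define the algebraic group
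$$D=\{(g,h)\in P^+\times P^-:\lambda(g)\in Z\lambda(h)\}.$$
It is generated by $ZU^+\times ZU^-$ and the diagonal copy of $L$. Call a subset of $G\times G$ *saturated* if it is closed, left $\Gamma\times\Gamma$-invariant and right $D$-invariant.

**Lemma 2.** *Every sequence of distinct elements of $\Gamma$ has a subsequence with a limit pair. The set $\mathcal T$ is saturated, $\mathcal T/D$ is compact, and*
$$\Lambda=\{go^+:(g,h)\in\mathcal T\}=\{ho^-:(g,h)\in\mathcal T\}.$$

*Proof.* By purity, $\mu(\gamma)$ is the sum of a bounded vector and a vector killed by the simple roots outside $\theta$. All opposite pairs in $\mathcal F$ are conjugate. Hence the Cartan decomposition gives a subsequence with a limit pair $(g,h)$ in a fixed compact set, where $go^+=\lim k_mP_\theta$.

A diagonal argument shows that $\mathcal T$ is closed. Invariance under $\Gamma\times\Gamma$, $Z\times Z$ and the diagonal of $L$ is immediate. Invariance under $U^+\times U^-$ follows from
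$$g_mz_mh_m^{-1}=(g_mu^+)\,z_m\,(h_mz_m^{-1}u^+z_m)^{-1}=(g_mz_mu^-z_m^{-1})\,z_m\,(h_mu^-)^{-1}.$$

Next, the limit pair of a sequence is unique modulo $D$. To see this, it suffices to show that $(g,h)\in D$ whenever $g_mz_m=z'_mh_m$, with $g_m\to g$, $h_m\to h$ and $z_m,z'_m$ expanding. Apply both sides to a point $f\in\mathcal F$ such that $f$ and $hf$ are opposite to $o^-$. In the limit, $go^+=o^+$. Similarly, $h_mz_m^{-1}=z_m'^{-1}g_m$ gives $ho^-=o^-$. So $g_m,h_m\in\mathcal O$ for large $m$, and $\lambda(g_m)z_m=z_m'\lambda(h_m)$. Hence $\lambda(g)\in Z\lambda(h)$.

Uniqueness gives the compactness of $\mathcal T/D$ and the first description of $\Lambda$. If $w_0\in G$ exchanges $o^\pm$, then $(hw_0,gw_0)$ is a limit pair of $(\gamma_m^{-1})$. This gives the second. ∎

**Lemma 3.** *Let $(\gamma_m)$ have limit pair $(g,h)$.*

1. *If $x_m\to x$ and $\gamma_mx_m\to y$, then $x\in hU^-\xi$ and $y\in g\overline{U^+\xi}$ for some $\xi\in X^Z$.*
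2. *If $\xi\in X^Z$, $x\in hU^-\xi$ and $y\in gU^+\xi$, then there are $x_m\to x$ with $\gamma_mx_m\to y$.*

*Proof.* (1) Write $h^{-1}x=u^-\xi$ with $\xi\in X^Z$. Then $h_m^{-1}x_m=c_m\xi$ for some $c_m\to u^-$ in $G$. Factor $c_m=u_m^-l_mu_m^+$, so that $u_m^-\to u^-$ and $l_m\to1$. We get
$$g_m^{-1}\gamma_mx_m=(z_mu_m^-z_m^{-1})\,l_m\,(z_mu_m^+z_m^{-1})\,\xi.$$
The first two factors tend to $1$, so $g^{-1}y\in\overline{U^+\xi}$.

(2) For $x=hu^-\xi$ and $y=gu^+\xi$, take $x_m=h_mu^-(z_m^{-1}u^+z_m)\xi$. ∎

## 3. Computing the limit pairs

For pairs with $h^{-1}g'\in\mathcal O$, that is, with $g'o^+$ opposite to $ho^-$, define
$$(g,h)\circ(g',h')=\big(g\,\lambda(h^{-1}g'),\,h'\big).$$
For two elements of $\mathcal T$, admissibility lets us make the product defined by translating $g'$, or $h$, by an element of $\Gamma$.

**Lemma 4.** *Let $\mathcal J\subset\mathcal T$ be saturated. A defined product with one factor in $\mathcal J$ and the other in $\mathcal T$ lies in $\mathcal J$. In particular, $\mathcal T$ is closed under defined products.*

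*Proof.* Put $l=\lambda(h^{-1}g')$. Suppose that $(g',h')\in\mathcal J$ and that $(g,h)$ is the limit pair of $\gamma_m=g_mz_mh_m^{-1}$. Factor $h_m^{-1}g'=u_m^-l_mu_m^+$. All three factors converge, and
$$\gamma_mg'\in g_m(z_mu_m^-z_m^{-1})\,l_m\,ZU^+.$$
Since $\mathcal J$ is saturated, $(gl,h')\in\mathcal J$.

Suppose instead that $(g,h)\in\mathcal J$ and that $(g',h')$ is the limit pair of $\gamma_m=g'_mz_mh_m'^{-1}$. Factor $h^{-1}g'_m=u_m^-l_mu_m^+$. Then
$$\gamma_m^{-1}h\in h'_m(z_m^{-1}u_m^+z_m)^{-1}l_m^{-1}\,ZU^-.$$
So $(g,h'l^{-1})\in\mathcal J$. Now multiply by $(l,l)\in D$. ∎

Lemmas 2 and 4 and admissibility show that
$$\text{for all }p,q\in\Lambda\text{ there is }(g,h)\in\mathcal T\text{ with }go^+=p,\ ho^-=q.\tag{2}$$

**Lemma 5.** *If $c\in G$ and $co^\pm\in\Lambda$, then $M_c=\{l\in L:(cl,c)\in\mathcal T\}$ is a group containing $Z$, and $M_c/Z$ is compact.*

*Proof.* The bundle $(G\times G)/D\to\mathcal F\times\mathcal F$ has fibre $L/Z$. The part of $\mathcal T/D$ over $(co^+,co^-)$ is $M_c/Z$. It is compact by Lemma 2 and nonempty by (2). It is a semigroup because $(cl,c)\circ(cl',c)=(cll',c)$. A nonempty compact subsemigroup of a Lie group is a subgroup. ∎

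In particular, $(1,1)\in\mathcal T$.

**Proposition 6.** *The only nonempty saturated subset of $\mathcal T$ is $\mathcal T$.*

*Proof.* Let $\mathcal J$ be such a subset, and let $(g,h)\in\mathcal T$. After translating $g$ by $\Gamma$, the points $go^+$ and $ho^-$ are opposite. Modulo $D$, we may then assume that $(g,h)=(cl,c)$ with $co^\pm\in\Lambda$ and $l\in M_c$.

Take $j\in\mathcal J$. Translate its two entries so that $((c,c)\circ j)\circ(c,c)$ is defined. This product lies in $\mathcal J$ and has the form $(cl',c)$, so $l'\in M_c$. Since $M_c$ is a group, Lemma 4 gives
$$(cl,c)=(cll'^{-1},c)\circ(cl',c)\in\mathcal J.\qquad∎$$

**Proposition 7.** $\mathcal T=(H_+\times H_-)D$. *In particular, $\Lambda\subset Ho^+$.*

*Proof.* For $t\in\mathcal T$, the set $\mathcal T\cap\overline{(H\times H)tD}$ is saturated, so it equals $\mathcal T$. Thus all double cosets $(H\times H)tD$ with $t\in\mathcal T$ have the same closure. They are orbits of a real algebraic action, so each is open and dense in that closure. Hence they coincide. As $(1,1)\in\mathcal T$, Lemma 2 now gives $\mathcal T\subset(H_+\times H_-)D$.

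For the converse, put $M=M_1$. The adjoint representation of $L$ on its Lie algebra has kernel $Z$, and the image of $M$ is compact. So $M$ is Zariski closed. For $\gamma\in\Gamma\cap\mathcal O$ we have
$$(\lambda(\gamma),1)=(1,1)\circ(\gamma,1)\in\mathcal T,$$
so $\lambda(\gamma)\in M$. Since $\Gamma\cap\mathcal O$ is Zariski dense in $H\cap\mathcal O$,
$$\lambda(H\cap\mathcal O)\subset M.\tag{3}$$

Let $g\in H_+$. By (2) and $D$-invariance, $(gl,1)\in\mathcal T$ for some $l\in L$. Choose $\gamma\in\Gamma$ with $\gamma g\in\mathcal O$. Then
$$(1,1)\circ(\gamma gl,1)=(\lambda(\gamma g)l,1)\in\mathcal T.$$
By (3), $l\in M$. Therefore $(g,1)=(gl,1)\circ(l^{-1},1)\in\mathcal T$.

Let $h\in H_-$. Similarly, $(1,hl)\in\mathcal T$ for some $l\in L$. Choose $\gamma\in\Gamma$ with $(\gamma h)^{-1}\in\mathcal O$. Then
$$(1,\gamma hl)\circ(1,1)=\big(l^{-1}\lambda((\gamma h)^{-1}),1\big)\in\mathcal T,$$
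so again $l\in M$. Thus $(l,hl)=(l,1)\circ(1,hl)\in\mathcal T$, and hence $(1,h)\in\mathcal T$.

Finally, $(g,h)=(g,1)\circ(1,h)\in\mathcal T$. ∎

## 4. Proofs of Theorems C and D

**Proof of Theorem C.** Let $\mathcal J$ be the set of $(g,h)\in\mathcal T$ for which no $\xi\in X^Z$ has both $gU^+\xi$ and $hU^-\xi$ meeting $\Omega$. This set is saturated, because $\Omega$ is open and invariant and $L$ preserves $X^Z$. Condition 3 says that $(1,1)\in\mathcal J$.

If condition 3 holds, then $\mathcal J=\mathcal T$ by Proposition 6. An open set that meets $g\overline{U^+\xi}$ also meets $gU^+\xi$. So Lemmas 2 and 3(1) show that $\Omega$ contains no related pair, which is condition 1. Condition 1 implies condition 2 because $\Gamma$ is infinite.

Suppose that condition 2 holds and condition 3 fails. Then $\Omega\ne\emptyset$, and $\mathcal J=\emptyset$ by Proposition 6. Take an exhaustion of $\Omega$ by compact sets $K_m\subset\operatorname{int}K_{m+1}$, and choose $\gamma_m$ with $\gamma_mK_m\cap K_m=\emptyset$. No element occurs infinitely often in this sequence, so a subsequence has a limit pair. That pair is not in $\mathcal J$. By Lemma 3(2), along the subsequence there are $x_m\to x\in\Omega$ with $\gamma_mx_m\to y\in\Omega$. For large $m$, both $x_m$ and $\gamma_mx_m$ lie in $K_m$, a contradiction. ∎

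**Proof of Theorem D.** (1) By Lemmas 2 and 3 and the closedness of $\sim$, this relation is the union over $(g,h)\in\mathcal T$ of the sets
$$\bigcup_{\xi\in X^Z}hU^-\xi\times g\overline{U^+\xi}.$$
Each such set depends only on $(g,h)D$. Apply Proposition 7.

(2) The orbit $Ho^+$ is locally closed, so it is homeomorphic to $H/(H\cap P^+)$. Hence $\Lambda=K_1o^+$ for some compact $K_1\subset H$. For any $H$-thickening, $\bigcup_{p\in\Lambda}I_p=K_1I_{o^+}$ is therefore closed. It is also $\Gamma$-invariant. If $I$ is fat, then $\Omega_I$ satisfies condition 3 of Theorem C, so it is a domain.

Conversely, given a domain $\Omega$, define
$$I_p=\{x\in X:\ hU_px\cap\Omega=\emptyset\text{ for all }h\in H\text{ with }hp\in\Lambda\}.$$
This is an $H$-thickening, and $\Omega\subset\Omega_I$. If some $\xi\in X^Z$ lay outside $I_{o^+}\cup I_{o^-}$, then $\Omega$ would meet both $H_+U^+\xi$ and $H_-U^-\xi$. By part 1, it would contain a related pair. So $I$ is fat.

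(3) Combine part 1, equation (1), and Theorem C applied to $X\setminus\mathcal R$. ∎

## 5. Flag manifolds of $\mathbb C^{n,1}$

Take $G=PGL(V)$, and let $\Gamma<PU(n,1)$ be discrete and non-elementary. Its elements have singular values $e^t,1,\dots,1,e^{-t}$, so it is pure. Its limit flags are $(p,p^\perp)$ for $p\in\Lambda$. Distinct limit flags are opposite, so $\Gamma$ is admissible.

Any two distinct points $p,q\in\Lambda$ can serve as $o^+,o^-$. Then
$$V=p\oplus E\oplus q,\qquad E=p^\perp\cap q^\perp,$$
and $Z$ consists of the maps that are scalar on each summand.

**Lemma 8.** *The Zariski closure $H$ contains the image of $SU(k,1)$ if $Y=\mathbf H^k_{\mathbb C}$, and contains $SO_0(k,1)$ if $Y=\mathbf H^k_{\mathbb R}$.*

*Proof.* We use the following result of [CG, §4.4]. If a connected Lie group of isometries of a real or complex hyperbolic space fixes no point of the closed ball and preserves no proper totally geodesic submanifold, then it is the full identity component of the isometry group.

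The stabiliser of $Y$ in $PU(n,1)$ is algebraic, so it contains $H$. Its Lie algebra is $\mathfrak s\oplus\mathfrak c$, where $\mathfrak s=\mathfrak{su}(k,1)$ or $\mathfrak{so}(k,1)$ is simple and $\mathfrak c$ is of compact type.

The identity component of $H$ contains a finite index subgroup of $\Gamma$, whose limit set is still $\Lambda$. By the quoted result, applied to $Y$, the Lie algebra $\mathfrak h$ projects onto $\mathfrak s$. So $\mathfrak h\cap\mathfrak s$ is an ideal of $\mathfrak s$. If it were zero, $\mathfrak h$ would embed in $\mathfrak c$ and could not have the noncompact quotient $\mathfrak s$. Thus $\mathfrak s\subset\mathfrak h$. ∎

Below, a *real reflection* is the reflection in a spacelike vector of $V_0$, extended complex linearly and by the identity on $W$. It lies in $O^+(k,1)$ and has determinant $-1$.

**Proof of Theorem A.** Put
$$I_p=\{F\in X:\ \text{for every }i,\ p\subset F_i\text{ or }F_i\subset p^\perp\}.$$
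This set is $U_p$-invariant, and its defining condition is closed in $(p,F)$. So $\Omega_X=X\setminus\bigcup_{p\in\Lambda}I_p$ is open and invariant.

Fix $p\in\Lambda$, choose $q\in\Lambda\setminus\{p\}$, and use $(p,q)$ as base pair. Each member $\xi_i$ of a flag $\xi\in X^Z$ is the sum of its intersections with $p$, $E$ and $q$. Put $\xi_{s+1}=V$, and let $a,b$ be the first indices with $p\subset\xi_a$ and $q\subset\xi_b$. Then $\xi\in I_p$ exactly when $a\le b$, and $\xi\in I_q$ exactly when $b\le a$. By Theorem C, $\Omega_X$ is a domain.

It remains to show that $I_p\subset\mathcal R$. Let $x\in I_p$, and write $x\in U^+\xi$ with $\xi\in X^Z$. Then $\xi\in I_p$, so $a\le b$.

By Lemma 8, there is $w\in H$ that exchanges $p$ and $q$ and fixes $\xi_s\cap E$ pointwise:

- In the complex case, take $w\in SU(p\oplus q)$ exchanging the two lines.
- In the real case, $\dim_{\mathbb R}(E\cap V_0)=k-1>2\dim\xi_s$, so some unit vector $e\in E\cap V_0$ is orthogonal to $\xi_s$. Take the product of the reflection in $e$ and a real reflection exchanging $p$ and $q$.

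The flag $\xi'=w^{-1}\xi\in X^Z$ is obtained from $\xi$ by replacing the summand $p$ with $q$ for $a\le i<b$. Choose generators $e_p,e_q$ of $p,q$. Let $\tau_t\in U^+$ fix $p\oplus E$ pointwise and send $e_q$ to $e_q+te_p$. Then $\tau_t\xi'\to\xi$ as $t\to\infty$. Consequently,
$$x\in U^+\xi=wU^-\xi'\qquad\text{and}\qquad x\in U^+\xi\subset\overline{U^+\xi'}.$$
Since $w\in H_-$ and $1\in H_+$, Theorem D gives $x\sim x$. ∎

The same proof applies to Zariski dense discrete subgroups of $PSp(n,1)$ acting on quaternionic flags, with $w\in Sp(1,1)$.

## 6. Projective space

Let $X=\mathbb P(V)$, with base pair $(p_0,q_0)$. Then $X^Z=\{p_0\}\cup\mathbb P(E)\cup\{q_0\}$. The group $U^+$ fixes $p_0$, and $U^-$ fixes $q_0$. For $\xi\in\mathbb P(E)$,
$$U^+\xi=\mathbb P(p_0+\xi)\setminus\{p_0\},\qquad U^-\xi=\mathbb P(q_0+\xi)\setminus\{q_0\}.$$
Theorem D therefore gives
$$x\sim y\ \text{ and }\ x,y\notin\Lambda\quad\Longrightarrow\quad x,y\in\Theta.\tag{4}$$
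So $\mathcal R\subset\Theta$, and $X\setminus\Theta$ is a domain. Taking $\xi=p_0$ and using the closedness of $\sim$ also gives $\Lambda\subset\mathcal R$.

By Theorem A, $\mathcal R=\Theta$ unless $Y=\mathbf H^k_{\mathbb R}$ with $k\in\{2,3\}$. We assume this remaining case in Lemmas 9–11. Put
$$J=\{(f_0,u)\in O^+(k,1)\times U(W):(-\det f_0,u)\in C\}.$$
This set contains all real reflections and is invariant under conjugation by them.

**Lemma 9.** *For $x,y\notin\Lambda$, we have $x\sim y$ if and only if there is $(p,f)\in\Lambda\times J$ with*
$$fp\in\Lambda,\qquad x\subset p^\perp,\qquad y\subset f(p+x).$$

We call $(p,f)$ a *witness*. Note that then $y\perp fp$.

*Proof.* Let $H'=\{(g,u):(\det g,u)\in C\}$. It is the closure of $SO_0(k,1)\Gamma$, so $H'\subset H$. Let $r$ be a real reflection exchanging $p_0$ and $q_0$. It acts trivially on $E$.

Every element of $\Gamma$ can be written $\kappa z\kappa'^{-1}$. Here $\kappa,\kappa'$ lie in the compact stabiliser in $H'$ of a fixed point of the geodesic $p_0q_0$, and $z\in Z$ translates along that geodesic towards $p_0$. So limit pairs may be chosen in $H'\times H'$. If $x\sim y$, Lemma 3 gives $g,h\in H'$ and $\xi\in\mathbb P(E)$ with
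$$gp_0,\,hq_0\in\Lambda,\qquad x\subset h(q_0+\xi),\qquad y\subset g(p_0+\xi).$$
Then $(hq_0,\,grh^{-1})$ is a witness.

Conversely, let $(p,f)$ be a witness. Choose $h\in SO_0(k,1)$ with $hq_0=p$, and write $h^{-1}(p+x)=q_0+\xi$ with $\xi\in\mathbb P(E)$. The element $g=fhr\in H'$ satisfies $gp_0=fp$ and $g(p_0+\xi)=f(p+x)$. By Theorem D, $x\sim y$. ∎

For $x\in X$, put $N(x)=V_0\cap x^\perp$. This real subspace has dimension at least $k-1$. Its null lines are the points of $\partial Y$ orthogonal to $x$.

**Lemma 10.** *Let $x\in\Theta\setminus\mathcal R$. Then $N(x)$ is a null line or a Lorentzian plane, and $x\sim y$ for some $y\notin\mathcal R$.*

*Proof.* Take $p\in\Lambda$ with $x\perp p$. If $N(x)\cap p^\perp$ were larger than the real line $p\cap V_0$, it would contain a spacelike vector. The reflection in that vector would fix $p$ and $x$, giving a witness for $x\sim x$. So $N(x)\cap p^\perp=p\cap V_0$, which proves the first assertion.

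Choose a Lorentzian plane containing $N(x)$, and a real reflection $\sigma$ fixing that plane pointwise. Put $y=\sigma x$. Then $y\in\mathbb P(p^\perp)\setminus\{p\}$, so $y\notin\Lambda$, and $(p,\sigma)$ witnesses $x\sim y$.

Suppose that $(p',f)$ witnesses $y\sim y$. Both $p'$ and $fp'$ are null lines of $N(y)=N(x)$, so $\sigma$ fixes them. Then $(p',\sigma f\sigma)$ witnesses $x\sim x$, a contradiction. ∎

**Lemma 11.** *$\mathcal R\ne\Theta$ if and only if (E2) or (E3) holds.*

*Proof.* Write $x=[v+\omega]$ with $v\in V_0\otimes\mathbb C$ and $\omega\in W$. An element $f_0\in O^+(k,1)$ fixing $p$ induces an isometry of the Euclidean space $(p^\perp\cap V_0)/(p\cap V_0)\cong\mathbb R^{k-1}$. This isometry has determinant $\det f_0$.

*Case $k=2$.* Suppose that (E2) fails, and let $x\in\mathbb P(p^\perp)\setminus\{p\}$ with $p\in\Lambda$. Choose $(\varepsilon,u)\in C$ with $u\omega=-\varepsilon\omega$, and choose $f_0$ fixing $p$ with $\det f_0=-\varepsilon$. Then $(f_0,u)\in J$ multiplies $v+\omega$ by $-\varepsilon$ modulo $p$. So $x\in\mathcal R$.

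Suppose that (E2) holds for $\omega$. Take $p\in\Lambda$ with real generator $e_p$, and a unit vector $e\in p^\perp\cap V_0$. Put $x=[e+ie_p+\omega]$, so that $N(x)=\mathbb Re_p$. A witness for $x\sim x$ must be $(p,f)$, with $f=(f_0,u)$ preserving both $p$ and $p+x$. This forces $u\omega=(\det f_0)\omega$. As $(-\det f_0,u)\in C$, it contradicts (E2). So $x\in\Theta\setminus\mathcal R$.

*Case $k=3$.* Let $x\in\mathbb P(p^\perp)\setminus\mathcal R$ with $p\in\Lambda$. By Lemma 10, $N(x)$ is a Lorentzian plane. Let $p'$ be its second null line and $\Pi$ its orthogonal complement in $V_0$. Then $v\in\Pi\otimes\mathbb C$.

A real reflection exchanging $p$ and $p'$ fixes $x$. It cannot give a witness, so $p'\notin\Lambda$. Suppose that $(-1,u)\in C$ and $u\omega=c\omega$ with $c=\pm1$. Let $f_0$ be the identity on $N(x)$ and multiplication by $c$ on $\Pi$. Then $(f_0,u)\in J$ fixes $p$ and $x$, a contradiction. Thus (E3) holds.

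Conversely, suppose that (E3) holds for $\omega$. Take $p\in\Lambda$ and $p'\in\partial Y\setminus\Lambda$. Let $e_1,e_2$ be an orthonormal basis of $\Pi=V_0\cap(p+p')^\perp$. Put $v=e_1+2ie_2$ and $x=[v+\omega]$. The only limit point orthogonal to $x$ is $p$.

A witness for $x\sim x$ therefore gives $(f_0,u)\in J$ fixing $p$, with
$$mv=cv,\qquad u\omega=c\omega$$
for some $c\in\mathbb C$, where $m\in O(\Pi)$ is the induced isometry. The map $m$ preserves the complex bilinear form on $\Pi\otimes\mathbb C$, and $v\cdot v=-3\ne0$. So $c=\pm1$. Taking real and imaginary parts gives $m=c\,\mathrm{Id}$. Hence $\det f_0=1$ and $(-1,u)\in C$, contradicting (E3). So $x\in\Theta\setminus\mathcal R$. ∎

**Proof of Theorem B.** If $\mathcal R=\Theta$, then $X\setminus\Theta$ is the largest domain. Otherwise, Lemma 10 and (1) show that no largest domain exists. Theorem A and Lemma 11 now give part 2.

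Every domain avoids $\Lambda$, so by (4) its union with $X\setminus\Theta$ is again a domain. Hence every maximal domain contains $X\setminus\Theta$. A point $x\in\mathcal R$ lies in no domain. A point $x\in\Theta\setminus\mathcal R$ is related to some $y\notin\mathcal R$, so a maximal domain containing $y$ omits $x$. Thus the intersection of the maximal domains is $X\setminus\Theta$.

Kulkarni's limit set [K] is $L_0\cup L_1\cup L_2$. Here $L_0$ is the closure of the set of points with infinite stabiliser, and $L_1$ is the closure of the set of cluster points of orbits of points outside $L_0$. Putting $B=L_0\cup L_1$, the set $L_2$ is the closure of the set of points related to a point outside $B$.

Clearly $L_0\subset\mathcal R$. If $\gamma_mz\to y$ with $\gamma_m$ distinct, then the elements $\gamma_{m'}\gamma_m^{-1}$, for suitable $m'>m$, show that $y\sim y$. So $B\subset\mathcal R\subset\Theta$. Orbits in the ball show that $\Lambda\subset B$, and then (4) gives $L_2\subset\Theta$.

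Finally, let $x\in\Theta\setminus B$. Either $x\sim x$, or $x$ is related to a point outside $\mathcal R$ by Lemma 10. In both cases $x\in L_2$. Hence $B\cup L_2=\Theta$. ∎

**Remark.** In Example 1, orient the real lines $(p^\perp\cap V_0)/(p\cap V_0)$ invariantly under $SO_0(2,1)$. A projective line through $p$ in $\mathbb P(p^\perp)$ then has a label $z=[v\bmod p:\omega]\in\mathbb{CP}^1$. Every element of $J$ sends the label $z$ to $-z$. So the limiting map of a sequence whose attracting and repelling points coincide is never the identity. The argument of [CLL, §§4–5] relies on the identity being such a map, and this is the step that fails.

## 7. Proof of Corollary E

Take distinct $\gamma_m\in\Gamma$ with convergent compact Cartan factors, and let $N^+,N^-\in\Lambda_b$ be the attracting and repelling planes. Since $t_b(\gamma_m)\to\infty$, if $x_m\to x\notin\mathbb P((N^-)^\perp)$, then $\gamma_mx_m$ accumulates only in $\mathbb P(N^+)$. So the stated set is a domain.

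The same observation shows that $\gamma_mN\to N^+$ for every $b$-plane $N$ transverse to $(N^-)^\perp$. By Zariski density, every isotropic $b$-plane has a $\Gamma$-translate with this transversality. Its orbit closure therefore contains $\Lambda_b$. As $\mathcal R$ is closed and invariant, it suffices to find one isotropic $b$-plane $N$ with $\mathbb P(N^\perp)\subset\mathcal R$.

By Benoist [Be, §4], a Zariski dense subgroup of a semisimple real algebraic group contains a Zariski dense Schottky subgroup on which every simple root of the Cartan projection is proper. Let $\Gamma'<\Gamma$ be such a subgroup. The functions $t_1-t_2,\dots,t_{b-1}-t_b,t_b$ are proper on it, so it is pure in $PGL(a+b,\mathbb C)$. It is admissible because it is Zariski dense in $H=PU(a,b)$.

Two opposite limit flags of $\Gamma'$ give a Witt decomposition
$$p_1\oplus\dots\oplus p_b\oplus E\oplus q_b\oplus\dots\oplus q_1.$$
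Put $N=p_1\oplus\dots\oplus p_b$. Let $w\in H$ exchange each $p_i$ with $q_i$ and fix $E$ pointwise. Then $w\in H_-$, and $U^+\xi=wU^-\xi$ for every $\xi\in\mathbb P(E)$. By Theorem D applied to $\Gamma'$, these orbits lie in $\mathcal R$. Their union is $\mathbb P(N^\perp)\setminus\mathbb P(N)$, which is dense in $\mathbb P(N^\perp)$ because $a>b$. ∎
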